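\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\Vek}{\mathcal{V}_{\kk}}
\newcommand{\Gd}{\Gamma^d_{\kk}}
\newcommand{\RG}{\operatorname{\mathbf{Rep}}\Gamma^d_{\kk}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Bar}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
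\numberwithin{equation}{section}

\begin{document}

\title[Stable cohomology and hook extensions via Koszul complexes]
{Stable cohomology and extensions of hooks\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05, 20G10, 14M15, 13D02}
\keywords{Stable cohomology, Koszul--Ringel duality, hook Schur functors, Koszul complex, divided power algebra}

\begin{abstract}
Raicu and VandeBogert proved that stable sheaf cohomology on projective space computes Koszul--Ringel duality for strict polynomial functors, and that the $\Ext$ groups between two hook Schur functors depend only on their degree and on the difference of their arm lengths. We give short proofs of both theorems over an arbitrary commutative ring. Each proof shifts dimensions along one Koszul complex whose intermediate terms are acyclic. The second one identifies the $\Ext$ groups with $\Tor$ groups of an ideal in the divided power algebra on one variable, and their dimensions over a field can be read off from this description.
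\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Strict polynomial functors \cite{FS} can be evaluated on vector bundles as well as on modules, and this ties their homological algebra to sheaf cohomology. Raicu and VandeBogert showed in \cite{RV1} that the cohomology of a polynomial functor of the cotangent bundle of $\PP^N$ is independent of $N$ when $N$ is large. In \cite{RV2} they identified this stable cohomology with Koszul--Ringel duality, and they computed extensions between hook Schur functors in terms of it. The purpose of this note is to give simpler proofs of these results. Specifically,
\begin{itemize}
\item we deduce the duality theorem \cite[Theorem~1.1]{RV2} from a single Koszul complex attached to the Euler sequence;
\item we deduce the invariance theorem for hooks \cite[Theorem~1.5]{RV2} from a truncated Koszul complex and flat base change for $\Tor$;
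\item we obtain the dimension formula for hooks \cite[Theorem~1.6(3)]{RV2} without the recursions of \cite{RV1}.
\end{itemize}
No result of \cite{RV1,RV2} is used in the proofs. Besides the formal properties of polynomial functors, we need only the Koszul and bar resolutions and the cohomology of line bundles on $\PP^N$.

\medskip

\noindent{\bf Stable cohomology as a derived functor.} Fix a commutative ring $\kk$ and an integer $d\geq 1$. Let $\Vek$ be the category of finitely generated projective $\kk$-modules, and $\RG$ the category of strict polynomial functors of degree $d$. Let $\Omega$ be the cotangent bundle of $\PP=\PP^N_{\kk}$, where $N\geq d$. For $\mc P\in\RG$ and $V\in\Vek$, set
\[
H^j_{st}(\mc P)=H^j(\PP,\mc P(\Omega)),\qquad
\HH^j_{st}(\mc P)(V)=H^j(\PP,\mc P(\Omega\oo V)).
\]
Koszul--Ringel duality \cite{Cha,Kra,Tou1} is the left derived functor of $\Xi=\bw^d\oo_{\Gd}-$, the internal tensor product with the exterior power.

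\begin{theorem}[{\cite[Theorem~1.1]{RV2}}]\label{thm:duality}
For every $N\geq d$ and every $j$ there is an isomorphism $\HH^j_{st}\simeq\LL_{d-j}\Xi$ of functors $\RG\to\RG$. In particular $\HH^d_{st}\simeq\Xi$, and $\HH^j_{st}$ does not depend on $N$. When $\kk$ is a field, there are also isomorphisms, natural in $\mc P$,
\[
\Ext^j\bigl(\mc P,\bw^d\bigr)\simeq H^{d-j}_{st}(\mc P)^{\vee}.
\]
\end{theorem}

The proof in \cite[Section~3]{RV2} works with the projectives $D^{d_1}\oo\cdots\oo D^{d_n}$. Their stable cohomology is computed from a vanishing theorem for Weyl functors, the Pieri and Cauchy filtrations, and a K\"unneth formula. A separate argument, which tracks the action of the symmetric group, then matches $\HH^d_{st}$ with $\Xi$ on morphisms. We use the representable projectives $D^d\Hom(W,-)$ instead, and compute the cohomology of $D^d(\Omega\oo U)$ naturally in a parameter $U$. Taking $U=\Hom(W,V)$ settles objects and morphisms at once, so that none of these steps is needed.

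The geometric input, the acyclicity of $\mc O(-1),\dots,\mc O(-d)$, is the same as in \cite[Lemma~3.1]{RV2}, and so is the final passage to a projective resolution. The complex that we use is classical \cite{ABW}, and underlies the d\'ecalage isomorphisms of Bousfield and Quillen (see \cite[I.4.3]{Ill}). Parameters are a standard tool in the work of Cha\l upnik and Touz\'e \cite{Cha,Tou1}.

\medskip

\noindent{\bf Extensions between hooks.} Let $\DD=\bigoplus_{i\geq0}\kk\,x^{(i)}$ be the divided power algebra on one variable, with $\deg x^{(i)}=i$ and $x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}$. Write $\DD_{\geq m}$ for the ideal spanned by the $x^{(i)}$ with $i\geq m$.

\begin{theorem}\label{thm:hooks}
Let $(A,1^B)$ and $(a,1^b)$ be hook partitions of $d$, and let $\Delta=A-a\geq 0$. For every commutative ring $\kk$ and every $j$,
\begin{equation}\label{eq:ext-tor}
\Ext^j\bigl(\bS_{(A,1^B)},\bS_{(a,1^b)}\bigr)\simeq\Tor^{\DD}_{\Delta-j}\bigl(\DD_{\geq d-\Delta},\kk\bigr)_d.
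\end{equation}
Consequently, if $a\geq2$ then
\begin{equation}\label{eq:slide}
\Ext^j\bigl(\bS_{(A,1^B)},\bS_{(a,1^b)}\bigr)\simeq\Ext^j\bigl(\bS_{(A-1,1^{B+1})},\bS_{(a-1,1^{b+1})}\bigr),
\end{equation}
and if $\kk$ is a field then
\begin{equation}\label{eq:hook-st}
\Ext^j\bigl(\bS_{(A,1^B)},\bS_{(a,1^b)}\bigr)\simeq H^{d-j}_{st}\bigl(\bS_{(\Delta+1,1^{d-\Delta-1})}\bigr)^{\vee}.
\end{equation}
\end{theorem}

Statements \eqref{eq:slide} and \eqref{eq:hook-st} make up \cite[Theorem~1.5]{RV2}. The only earlier proof that we know of is in \cite[Section~4]{RV2}. It constructs a twisted Koszul operator, defines its divided powers as sums over ordered set partitions, and shows that these are quasi-isomorphisms using explicit retractions and Kulkarni's degree reduction theorem \cite{Kul}. We start from the same complexes, which come from a resolution due to Maliakas \cite{Mal}. We connect them by an exact sequence, so there is no chain map to construct. The relation between bar complexes of $\DD$ and extensions goes back to Akin \cite{Aki} for the pair of hooks $(d)$, $(1^d)$, and was developed by Touz\'e \cite{Tou2}.

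\begin{example}
For $j=\Delta\geq1$, the right side of \eqref{eq:ext-tor} is the quotient of $\kk\,x^{(d)}$ by the products $x^{(d-i)}x^{(i)}$ with $1\leq i\leq\Delta$. Over $\mathbb Z$ it is cyclic of order $\gcd\bigl(\binom d1,\dots,\binom d\Delta\bigr)$, which recovers \cite[Theorem~4.1]{MS}.
\end{example}

\medskip

\noindent{\bf Dimensions over a field.} In characteristic $p$, the ideal in \eqref{eq:ext-tor} is a monomial ideal in a truncated polynomial ring, and its Betti numbers are easy to compute.

\begin{theorem}[{\cite[Theorem~1.6(3)]{RV2}}]\label{thm:dim}
In Theorem~\ref{thm:hooks}, let $\kk$ be a field of characteristic $p>0$. Write $c=d-\Delta-1=\sum_{i\geq 0} c_ip^i$ in base $p$, and let $m_i$ be the least multiple of $p^i$ larger than $c$. The dimension of the groups \eqref{eq:ext-tor} is the coefficient of $t^{\Delta-j}u^d$ in
\begin{equation}\label{eq:series}
\sum_{\substack{i\geq 0\\ c_i\neq p-1}}\bigl(u^{m_i}+t\,u^{m_{i+1}}\bigr)\prod_{l>i}\frac{1+t\,u^{p^l}}{1-t^2u^{p^l}}.
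\end{equation}
\end{theorem}

In the notation of \cite{RV2}, this series is $u^{c+1}\mc E_c(t,u)$. We do not revisit the results of that paper on periodicity, two-row partitions and lengths of resolutions.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects the background. Theorem~\ref{thm:duality} is proved in Section~\ref{sec:duality}, which uses only Sections~\ref{subsec:functors} and~\ref{subsec:koszul}. Theorems~\ref{thm:hooks} and~\ref{thm:dim} are proved in Sections~\ref{sec:hooks} and~\ref{sec:dim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strict polynomial functors}\label{subsec:functors}

We write $D^d$ for the $d$-th divided power, and $V^\vee=\Hom(V,\kk)$. The category $\Gd$ has the objects of $\Vek$ and the morphism modules $D^d\Hom(V,W)$. The operations $\oo$ and $\Hom$ on $\Vek$ extend to bifunctors on $\Gd$. An object of $\RG$ is a $\kk$-linear functor from $\Gd$ to arbitrary $\kk$-modules, and $\Ext$ is always taken in $\RG$. We use the following formal facts, for which see \cite[Sections~2 and~3]{Kra} and \cite[Section~2.1]{Tou1}.

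\begin{enumerate}
\item[(F1)] The representable functors $\Gamma^{d,W}=D^d\Hom(W,-)$ satisfy $\Hom(\Gamma^{d,W},\mc P)=\mc P(W)$ by Yoneda's lemma. Hence they are projective generators, and a map between direct sums of them is a matrix of morphisms of $\Gd$.

\item[(F2)] The functor $\Xi$ is right exact, commutes with direct sums, and satisfies $\Xi(\Gamma^{d,W})=\bw^d\Hom(W,-)$ naturally in $W\in\Gd$. By (F1), this may be taken as its definition.

\item[(F3)] The functor $\Gamma^{d,\kk^{n+1}}$ is the direct sum of the $D^{\ul d}=D^{d_0}\oo\cdots\oo D^{d_n}$ with $d_0+\cdots+d_n=d$. Thus $D^{\ul d}$ is projective, and $\Hom(D^{\ul d},\mc P)$ is the weight space $\mc P_{\ul d}$ of $\mc P(\kk^{n+1})$.

\item[(F4)] On functors with values in $\Vek$, Kuhn duality $\mc P^\#(V)=\mc P(V^\vee)^\vee$ is exact and gives $\Ext^j(\mc P,\mc Q)\simeq\Ext^j(\mc Q^\#,\mc P^\#)$. It fixes $\bw^d$, exchanges $\Sym^d$ with $D^d$, and exchanges the Schur functor $\bS_\lambda$ with the Weyl functor $\bW_\lambda$.
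\end{enumerate}

For a vector bundle $\mc E$ of rank $r$ on $\PP$, the quasi-coherent sheaf $\mc P(\mc E)$ is glued from copies of $\mc O\oo\mc P(\kk^r)$, with a transition matrix $g$ acting through $g^{\oo d}$. This construction commutes with direct sums in $\mc P$, and it is exact in $\mc P$ because $\PP$ is flat over $\kk$. Moreover $V\mapsto\mc P(\mc E\oo V)$ is a $\kk$-linear functor on $\Gd$.

\subsection{The Koszul complex}\label{subsec:koszul}

For $e\geq 0$ put $K_e^s=D^{e-s}\oo\bw^s$. Let $\kappa:K_e^s\to K_e^{s+1}$ be the comultiplication $D^{e-s}\to D^{e-s-1}\oo D^1$ followed by exterior multiplication. The complex $K_e^\bullet$ is Kuhn dual to the degree $e$ part of the Koszul resolution of $\kk$ over the symmetric algebra, so it is exact for $e>0$. We abbreviate $K^s=K_d^s$. The functors attached to a hook partition of $d$ have the usual descriptions \cite{ABW}
\begin{equation}\label{eq:hook-kernels}
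\bW_{(A,1^B)}=\ker\bigl(K^{B+1}\to K^{B+2}\bigr),\qquad
\bS_{(a,1^b)}=\ker\bigl(\Sym^a\oo\bw^b\to\Sym^{a+1}\oo\bw^{b-1}\bigr).
\end{equation}

\subsection{Bar complexes and Ext groups}\label{subsec:bar}

Let $R=\kk\oplus R_+$ be a graded algebra which is projective over $\kk$, and let $I\subseteq R$ be a homogeneous ideal. The groups $\Tor^R_n(I,\kk)$ are the homology of the normalized bar complex
\[
\Br_n(I,R)=I\oo R_+^{\oo n},\qquad
\partial(r_0|\cdots|r_n)=\sum_{i=0}^{n-1}(-1)^i\,r_0|\cdots|r_ir_{i+1}|\cdots|r_n.
\]

Let $e_0,\dots,e_n$ be the standard basis of $\kk^{n+1}$. For $0\leq i<n$, let $\psi_i:\kk^{n+1}\to\kk^n$ send $e_l$ to $e_l$ if $l\leq i$, and to $e_{l-1}$ if $l>i$. For $a\geq 1$ and $\mc P\in\RG$, define a complex $\mc F^a_\bullet(\mc P)$ by
\[
\mc F^a_n(\mc P)=\bigoplus_{d_0\geq a,\ d_1,\dots,d_n\geq1}\mc P_{(d_0,\dots,d_n)},\qquad
\partial=\sum_{i=0}^{n-1}(-1)^i\,\mc P(\psi_i).
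\]
The functor $\mc P\mapsto\mc F^a_\bullet(\mc P)$ is exact. Up to a shift of the index, this is the specialization complex of \cite[Section~2.2]{RV2}. The next lemma is due to Maliakas \cite[Theorem~1]{Mal}; see also \cite[Section~2.3]{MS} and \cite[Theorem~2.1(1)]{RV2}. We include a proof.

\begin{lemma}\label{lem:maliakas}
If $a\geq 1$, $b\geq 0$ and $a+b=d$, then $\Ext^j(\bW_{(a,1^b)},\mc P)\simeq H_{b-j}(\mc F^a_\bullet(\mc P))$.
\end{lemma}

\begin{proof}
Let $S=\Sym V$. Antisymmetrization $\bw^nV\to V^{\oo n}\subseteq S_+^{\oo n}$ maps the Koszul resolution of $\kk$ over $S$ to the bar resolution. Tensoring with $S_{\geq a}$ gives a quasi-isomorphism
\[
S_{\geq a}\oo\bw^\bullet V\lra\Br_\bullet(S_{\geq a},S),
\]
which in each degree is a map of complexes of strict polynomial functors of $V$. In degree $d$ the source is the truncated Koszul complex $\Sym^a\oo\bw^b\to\cdots\to\Sym^d$. By \eqref{eq:hook-kernels}, its only homology is $\bS_{(a,1^b)}$, in position $b$. The target vanishes in degree $d$ beyond position $b$, so
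\[
0\lra\bS_{(a,1^b)}\lra\Br_b(S_{\geq a},S)_d\lra\cdots\lra\Br_0(S_{\geq a},S)_d\lra0
\]
is exact. Its Kuhn dual is a projective resolution of $\bW_{(a,1^b)}$, whose term in position $b-n$ is the sum of the $D^{\ul d}$ with $d_0\geq a$ and $d_1,\dots,d_n\geq1$. The differential is the alternating sum of the comultiplications, and these are the components of the maps $\Gamma^{d,\kk^n}\to\Gamma^{d,\kk^{n+1}}$ induced by the $\psi_i$. Now apply $\Hom(-,\mc P)$ and use (F3).
\end{proof}

\section{Stable cohomology and the derived functors of $\Xi$}\label{sec:duality}

In this section we prove Theorem~\ref{thm:duality}. Over any ring, $\mc O(-i)$ has no cohomology on $\PP=\PP^N_\kk$ for $1\leq i\leq N$, and the only cohomology of $\mc O$ is $H^0(\PP,\mc O)=\kk$ \cite[Tag~01XT]{Stacks}. We write the Euler sequence as
\[
0\lra\Omega\lra\mc E\overset{\pi}{\lra}\mc O\lra0,\qquad\mc E=\mc O(-1)^{\oplus(N+1)}.
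\]

\begin{lemma}\label{lem:key}
Let $N\geq d$ and $U\in\Vek$. Then $H^j(\PP,D^d(\Omega\oo U))=0$ for $j\neq d$, and there is an isomorphism
\[
H^d\bigl(\PP,D^d(\Omega\oo U)\bigr)\simeq\bw^dU
\]
which is natural with respect to all morphisms $U\to U'$ of $\Gd$.
\end{lemma}

\begin{proof}
Put $\mc G^s=D^{d-s}(\mc E\oo U)\oo\bw^sU$. Define $\mc G^s\to\mc G^{s+1}$ by splitting off one factor $\mc E\oo U$ with the comultiplication, applying $\pi\oo\mathrm{id}_U$ to it, and multiplying the result into $\bw^sU$. We claim that
\begin{equation}\label{eq:euler-koszul}
0\lra D^d(\Omega\oo U)\lra\mc G^0\lra\cdots\lra\mc G^{d-1}\lra\mc G^d=\mc O\oo\bw^dU\lra0
\end{equation}
is exact. Locally $\mc E=\Omega\oplus\mc O$, and then $\mc G^\bullet=\bigoplus_{e=0}^d D^{d-e}(\Omega\oo U)\oo K_e^\bullet(U)$. The summands with $e>0$ are exact, and the summand with $e=0$ is $D^d(\Omega\oo U)$, which proves the claim.

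For $0\leq s<d$, the sheaf $\mc G^s$ is the tensor product of $\mc O(s-d)$ with a projective $\kk$-module. It has no cohomology, since $1\leq d-s\leq N$. The connecting maps of \eqref{eq:euler-koszul} therefore give
\[
H^j\bigl(\PP,D^d(\Omega\oo U)\bigr)\simeq H^{j-d}(\PP,\mc O)\oo\bw^dU\qquad\text{for all }j.
\]
The maps in \eqref{eq:euler-koszul} are built from comultiplication, multiplication and the maps of the Euler sequence, all of which define morphisms of strict polynomial functors of $U$. So \eqref{eq:euler-koszul} is natural in $U\in\Gd$, and the same holds for its connecting maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We have $\Gamma^{d,W}(\Omega\oo V)=D^d(\Omega\oo\Hom(W,V))$. Lemma~\ref{lem:key} and (F2) show that $\HH^j_{st}(\Gamma^{d,W})=0$ for $j\neq d$, and that
\[
\HH^d_{st}(\Gamma^{d,W})(V)\simeq\bw^d\Hom(W,V)=\Xi(\Gamma^{d,W})(V)
\]
naturally in $V,W\in\Gd$. The functors $\HH^j_{st}$ and $\Xi$ commute with direct sums. By (F1), it follows that on the full subcategory of direct sums of representable functors we have $\HH^d_{st}\simeq\Xi$, and $\HH^j_{st}=0$ for $j\neq d$.

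Choose a resolution $F_\bullet\to\mc P$ in this subcategory. Then $F_\bullet(\Omega\oo V)$ resolves $\mc P(\Omega\oo V)$ by sheaves whose cohomology lies in degree $d$. Form its \v Cech double complex for the standard affine cover of $\PP$. There are finitely many \v Cech degrees, so both spectral sequences converge, and they give
\[
\HH^j_{st}(\mc P)\simeq H_{d-j}\bigl(\HH^d_{st}(F_\bullet)\bigr)\simeq H_{d-j}\bigl(\Xi(F_\bullet)\bigr)=\LL_{d-j}\Xi(\mc P).
\]
This is natural in $\mc P$, because morphisms lift to resolutions uniquely up to homotopy.

For the last assertion, (F1), (F4) and (F2) give
\[
\Hom\bigl(\Gamma^{d,W},\bw^d\bigr)=\bw^dW\simeq\bigl(\bw^d(W^\vee)\bigr)^\vee=\bigl(\Xi(\Gamma^{d,W})(\kk)\bigr)^\vee
\]
naturally in $W\in\Gd$. Both $\Hom(-,\bw^d)$ and $(\Xi(-)(\kk))^\vee$ turn direct sums into products, so $\Hom(F_\bullet,\bw^d)\simeq(\Xi(F_\bullet)(\kk))^\vee$. Over a field, duals commute with homology, and we obtain
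\[
\Ext^j\bigl(\mc P,\bw^d\bigr)\simeq\bigl(\LL_j\Xi(\mc P)(\kk)\bigr)^\vee\simeq H^{d-j}_{st}(\mc P)^\vee.\qedhere
\]
\end{proof}

\section{Extensions between hook functors}\label{sec:hooks}

In this section we prove Theorem~\ref{thm:hooks}. The ring $\kk$ is arbitrary, and we keep the notation of the theorem, so that
\[
d=a+b=A+B,\qquad\Delta=A-a=b-B,\qquad d-\Delta=a+B.
\]

\noindent{\bf The proof strategy.} By Lemma~\ref{lem:maliakas}, we need the homology of $\mc F^a_\bullet(\bW_{(A,1^B)})$. This complex is resolved by $\mc F^a_\bullet(K^0)\to\cdots\to\mc F^a_\bullet(K^B)$, but the terms of the resolution are not acyclic in general. We cut them down by one inequality on the exponents. The result is still a resolution, and all of its terms after the first are acyclic.

\subsection{A truncated Koszul complex}

Let $R=\DD[y]/(y^2)$. We say that the monomial $x^{(\alpha)}y^{\epsilon}$ has degree $\alpha+\epsilon$ and $y$-degree $\epsilon$, and we use the subscript $(d,s)$ for the part of a complex of degree $d$ and $y$-degree $s$. Write the standard basis vectors of $K^s(\kk^{n+1})$ as
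\[
e_0^{(\alpha_0)}\cdots e_n^{(\alpha_n)}\oo e_0^{\epsilon_0}\wedge\cdots\wedge e_n^{\epsilon_n}=r_0|\cdots|r_n,
\qquad r_i=x^{(\alpha_i)}y^{\epsilon_i},
\]
where $\epsilon_i\in\{0,1\}$, $\sum\epsilon_i=s$ and $\sum\alpha_i=d-s$. This monomial has weight $(\deg r_0,\dots,\deg r_n)$. The map $\psi_i$ preserves the order of the basis vectors, so it acts by multiplying $r_i$ and $r_{i+1}$, with no sign. Thus
\begin{equation}\label{eq:F-bar}
\mc F^a_\bullet(K^s)=\Br_\bullet(R_{\geq a},R)_{(d,s)}.
\end{equation}
The Koszul differential commutes with $\partial$ by naturality, and it is given by
\begin{equation}\label{eq:kappa}
\kappa(r_0|\cdots|r_n)=\sum_{i=0}^n(-1)^{\epsilon_0+\cdots+\epsilon_{i-1}}\,r_0|\cdots|\kappa(r_i)|\cdots|r_n,
\end{equation}
where $\kappa$ acts on $R_+$ by $\kappa(x^{(\alpha)})=x^{(\alpha-1)}y$ and $\kappa(x^{(\alpha)}y)=0$.

Let $C^s_n\subseteq\mc F^a_n(K^s)$ be the span of the monomials satisfying
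\begin{equation}\label{eq:cut}
\alpha_1+\cdots+\alpha_n\leq\Delta,\qquad\text{or equivalently}\qquad\alpha_0\geq a+B-s.
\end{equation}
Neither $\partial$ nor $\kappa$ increases $\alpha_1+\cdots+\alpha_n$, so $C^\bullet_\bullet$ is stable under both differentials.

\begin{lemma}\label{lem:C}
The double complex $C^\bullet_\bullet$ has the following properties.
\begin{enumerate}
\item For each $n$, the complex $(C^\bullet_n,\kappa)$ is exact.
\item If $s>B$ then $C^s_\bullet=\mc F^a_\bullet(K^s)$.
\item If $1\leq s\leq B$ then $(C^s_\bullet,\partial)$ is exact, while $H_n(C^0_\bullet)=\Tor^{\DD}_n(\DD_{\geq d-\Delta},\kk)_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $h:R_+\to R_+$ by $h(x^{(\alpha)}y)=x^{(\alpha+1)}$ and $h(x^{(\alpha)})=0$, so that $\kappa h+h\kappa$ is the identity of $R_+$. Since $\deg r_0\geq a\geq1$, we may set
\[
h(r_0|r_1|\cdots|r_n)=h(r_0)|r_1|\cdots|r_n.
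\]
This changes neither the weight nor $\alpha_1,\dots,\alpha_n$, so it preserves $C^\bullet_n$. It lowers $\epsilon_0$ by one, so the terms of \eqref{eq:kappa} with $i\geq1$ cancel in $\kappa h+h\kappa$. The terms with $i=0$ give the identity. Hence $h$ is a contracting homotopy.

(2) If $s>B$, every monomial of $\mc F^a_n(K^s)$ satisfies $\alpha_0\geq a-\epsilon_0\geq a-1\geq a+B-s$.

(3) Let $0\leq s\leq B$ and $I=\DD_{\geq a+B-s}$. Condition \eqref{eq:cut} says that $r_0$ lies in $IR$, and $IR\subseteq R_{\geq a}$. By \eqref{eq:F-bar} we get $C^s_\bullet=\Br_\bullet(IR,R)_{(d,s)}$, hence
\[
H_n(C^s_\bullet)=\Tor^R_n(IR,\kk)_{(d,s)}.
\]
Let $L_\bullet$ be a graded free resolution of $I$ over $\DD$. As $R$ is free over $\DD$, the complex $L_\bullet\oo_{\DD}R$ is a bigraded free resolution of $IR$, with generators in $y$-degree $0$. Therefore $\Tor^R_n(IR,\kk)=\Tor^{\DD}_n(I,\kk)$ is concentrated in $y$-degree $0$, and both assertions follow.
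\end{proof}

\subsection{The proof of Theorem~\ref{thm:hooks}}

Let $Z^s_\bullet=\ker(\kappa:C^s_\bullet\to C^{s+1}_\bullet)$. By Lemma~\ref{lem:C}(1), we have $Z^1_\bullet\simeq C^0_\bullet$ and short exact sequences of complexes
\[
0\lra Z^s_\bullet\lra C^s_\bullet\lra Z^{s+1}_\bullet\lra0.
\]
Lemma~\ref{lem:C}(3) then gives $H_n(Z^{s+1}_\bullet)\simeq H_{n-1}(Z^s_\bullet)$ for $1\leq s\leq B$ and all $n$. By Lemma~\ref{lem:C}(2), \eqref{eq:hook-kernels} and the exactness of the functor $\mc F^a_\bullet$, we have $Z^{B+1}_\bullet=\mc F^a_\bullet(\bW_{(A,1^B)})$. Using (F4) and Lemma~\ref{lem:maliakas}, we conclude that
\begin{align*}
\Ext^j\bigl(\bS_{(A,1^B)},\bS_{(a,1^b)}\bigr)
&\simeq\Ext^j\bigl(\bW_{(a,1^b)},\bW_{(A,1^B)}\bigr)\simeq H_{b-j}(Z^{B+1}_\bullet)\\
&\simeq H_{b-B-j}(C^0_\bullet)=\Tor^{\DD}_{\Delta-j}(\DD_{\geq d-\Delta},\kk)_d.
\end{align*}
This is \eqref{eq:ext-tor}. The last group involves the hooks only through $d$ and $\Delta$, which proves \eqref{eq:slide}. For the same reason it is isomorphic to $\Ext^j(\bS_{(\Delta+1,1^{d-\Delta-1})},\bw^d)$, so \eqref{eq:hook-st} follows from Theorem~\ref{thm:duality}.\qed

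\begin{example}
Take the hooks $(2,1)$ and $(1^3)$, so that $a=B=\Delta=1$. The terms $C^1_2$, $C^1_1$, $C^1_0$ have bases
\[
\{x|x|y,\ x|y|x\},\qquad\{x^{(2)}|y,\ xy|x,\ x|xy\},\qquad\{x^{(2)}y\},
\]
and $C^1_\bullet$ is the exact complex
\[
0\lra\kk^2\xrightarrow{\left(\begin{smallmatrix}2&0\\0&1\\-1&-1\end{smallmatrix}\right)}\kk^3
\xrightarrow{\left(\begin{smallmatrix}1&2&2\end{smallmatrix}\right)}\kk\lra0.
\]
The complex $C^0_\bullet$ consists of the single map $x^{(2)}|x\mapsto3x^{(3)}$. Hence $\Hom(\bS_{(2,1)},\bw^3)$ is the $3$-torsion of $\kk$, and $\Ext^1(\bS_{(2,1)},\bw^3)=\kk/3\kk$.
\end{example}

\section{An explicit formula over a field}\label{sec:dim}

We now take $\kk$ to be a field of characteristic $p>0$, and compute the right side of \eqref{eq:ext-tor}. We use the familiar method of iterated mapping cones; see \cite{GMP} for its use over truncated polynomial rings. With $z_i=x^{(p^i)}$, Lucas' theorem gives
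\[
\DD=\kk[z_0,z_1,\dots]/(z_0^p,z_1^p,\dots),
\]
and $x^{(n)}$ is a non-zero multiple of $\prod z_i^{n_i}$, where the $n_i$ are the base $p$ digits of $n$. We give $\DD$ the multigrading by the exponents of $z_0,z_1,\dots$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Filter $\DD_{\geq d-\Delta}=J_0\supseteq J_1\supseteq\cdots$ by the monomial ideals $J_i=\DD_{\geq m_i}$. Fix $i$ and put $e=p-1-c_i$, so that $m_{i+1}=m_i+ep^i$. If $e=0$ then $J_i=J_{i+1}$. Otherwise $m_i$ has digits $(0,\dots,0,c_i+1,c_{i+1},\dots)$, and
\[
J_i/J_{i+1}\simeq\DD/(z_i^e,z_{i+1},z_{i+2},\dots),\qquad\text{with generator }x^{(m_i)}.
\]
For $0<f<p$, the minimal resolution of $\kk[z]/(z^f)$ over $\kk[z]/(z^p)$ has differentials $z^f,z^{p-f},z^f,\dots$. Tensoring these resolutions, with $f=e$ for $z_i$ and $f=1$ for the later variables, we find that $\Tor^{\DD}_\bullet(J_i/J_{i+1},\kk)$ has Poincar\'e series
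\[
u^{m_i}\cdot\frac{1+t\,u^{ep^i}}{1-t^2u^{p^{i+1}}}\cdot\prod_{l>i}\frac{1+t\,u^{p^l}}{1-t^2u^{p^{l+1}}},
\]
where $t$ records the homological degree and $u$ the internal degree. This is the $i$-th summand of \eqref{eq:series}.

The same resolution shows that every multidegree occurring in $\Tor^{\DD}_\bullet(J_i/J_{i+1},\kk)$ has its first non-zero entry in position $i$. Since $\Tor^{\DD}_\bullet(J_l,\kk)_d=0$ once $m_l>d$, descending induction shows that the multidegrees occurring in $\Tor^{\DD}_\bullet(J_{i+1},\kk)_d$ vanish in positions $0,\dots,i$. The connecting maps
\[
\Tor^{\DD}_n(J_i/J_{i+1},\kk)_d\lra\Tor^{\DD}_{n-1}(J_{i+1},\kk)_d
\]
preserve multidegrees, so they are zero. Therefore $\dim\Tor^{\DD}_n(J_0,\kk)_d$ is the coefficient of $t^nu^d$ in \eqref{eq:series}, and the theorem follows from \eqref{eq:ext-tor}.
\end{proof}

\end{document}
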